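# AVERAGE DUALITY BETWEEN GLUEBALLS AND THE POMERON AND THE SHARP MULTI-TO-ONE LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** We start from Peng's conjecture that direct-channel glueballs are dual on average to the Pomeron (IP), in a multi-to-one way. We prove it at the glueball masses for narrow-resonance (large-$N$) amplitudes. The input is meromorphy, positivity and a twice-subtracted dispersion relation, and no Regge pole is assumed. The resonances obey a Yukawa law in every distant window of impact parameter, however narrow. This gives the logarithmic finite-energy sum rule, with exactly the Regge normalization where the trajectory is differentiable and with two-sided bounds at a corner. Each glueball on the IP is dual to more than $C\log S$ resonances below squared mass $S$, for every $C$. Finally, we construct amplitudes showing that the bounds and the multiplicity are optimal under these assumptions, and that the unweighted sum rule can fail.

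---

Soft scattering at high energy is governed by the IP, and the particles on its trajectory are expected to be glueballs. Peng [1] conjectured that the glueballs of the direct channel reproduce IP exchange on average, and that many of them correspond to one IP.

Let us recall what this means in Regge theory [2]. Suppose that the resonance residues, once averaged, behave as $\sum_n 2R_n(t)\,\delta(s-m_n^2)\approx\beta(t)s^{\alpha(t)}$. At the mass $M_J$ where $\alpha=J$, the exchanged glueball then has residue $r_J=\beta/\alpha'$, and

$$F_J(S)\equiv\sum_{m_n^2\le S}\frac{2R_n(M_J^2)}{m_n^{2J+2}}\ \sim\ r_J\,\alpha'(M_J^2)\,\log S .\tag{1}$$

Mukhametzhanov and Zhiboedov [3] justified finite-energy sum rules for meromorphic amplitudes by a Tauberian theorem, taking Regge asymptotics off the real axis as input. Häring and Zhiboedov [4] used a Tauberian theorem to obtain the cumulative impact-parameter distribution of the states that build the graviton pole.

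Without Regge input, the strongest result I know is that of Banerjee, Chakraborty, Gupta and Majumdar [5]. For massless scalars they showed that the abscissa of convergence of the resonance sum passes through the lightest state of each spin and is convex in $\sqrt t$. Berman and Riva [6] found the corresponding mass inequality for planar amplitudes. On multiplicity, the need for infinitely many trajectories was argued in [7] and studied by Eckner and collaborators [8,9].

An abscissa of convergence fixes only the upper limit of the logarithm of the sum. For (1) it says merely that $F_J(S)=S^{o(1)}$. Nor do these works count the resonances needed by one exchanged state. Here we obtain both (1) and the count.

Consider the elastic scattering of two spinless glueballs $h,h'$ with masses $\mu,\mu'$, and put $\nu=(s-u)/2$. We make four assumptions, all standard at leading order in $1/N$.

1. $A(s,t)$ is meromorphic and even in $\nu$. Its only singularities are simple poles at $s=m_n^2$, $u=m_n^2$ and $t=\tau_k$. These values are positive, and finitely many lie below any bound. Near the poles, $A\simeq R_n(t)/(m_n^2-s)$ and $A\simeq T_k(\nu)/(\tau_k-t)$, with polynomials $R_n$ and $T_k$.

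2. For $m_n>\mu+\mu'$ we have $R_n(t)=\sum_L g_{nL}^2P_L(1+t/2p_n^2)$ with $g_{nL}^2\ge0$. Here $p_n\sim m_n/2$ is the centre-of-mass momentum.

3. On some interval of positive $t$,
$$A=A|_{\nu=0}+\sum_n\frac{2R_n(t)\,\nu^2}{\nu_n(\nu_n^2-\nu^2)},\qquad \nu_n(t)=m_n^2-\mu^2-\mu'^2+\frac t2 .$$

4. The degrees of the $T_k$ are unbounded.

We choose units in which all $m_n>1$. A *resonance* is a pair $i=(n,L)$ above threshold with $g_i^2>0$. Its impact parameter is $b_i=(L+\frac12)/p_n$.

For even $J\ge2$, let $M_J^2$ be the smallest $\tau_k$ with $\deg T_k\ge J$, and let $r_J$ be the coefficient of $\nu^J$ in that $T_k$. These states are the glueballs on the IP. As in [5], the IP trajectory is defined for $t\ge0$ by

$$\alpha(t)=\inf\Big\{j:\ \sum_nR_n(t)\,m_n^{-2j-2}\ \text{converges}\Big\}.\tag{2}$$

We need two preparations. The first compares partial waves with Bessel functions.

**Lemma 1.** *Put $P=P_L(1+q^2/2p^2)$ and $b=(L+\frac12)/p$. For $q\ge0$ we have $P\le I_0(bq)\le e^{bq}$. Fix $\varepsilon>0$ and a bounded set of complex $q$. Then for all large $p$, uniformly in $L$,*

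$$|P-I_0(bq)|\le Cp^{-2}e^{b(|\mathrm{Re}\,q|+\varepsilon)},\tag{3}$$

$$P=I_0(bq)\,e^{O((1+b)/p^2)}\ge C^{-1}e^{b(q-\varepsilon)}\qquad(q\ge0).\tag{4}$$

*Proof.* The coefficient of $(q^2/4p^2)^k/k!^2$ in $P$ is $\prod_{i<k}[(L+\frac12)^2-(i+\frac12)^2]$. It lies between $0$ and $(L+\frac12)^{2k}$, which is the corresponding coefficient in $I_0(bq)$. This gives the first claim.

For $|q|<2p$, the Mehler–Dirichlet formula can be written as

$$P=\frac1\pi\int_0^\pi\frac{\exp[2pb\,\mathrm{arsinh}(x/2p)]}{\sqrt{1+x^2/4p^2}}\,d\psi,\qquad x=q\cos\psi .$$

The integrand equals $e^{bx}e^{O((1+b)/p^2)}$, while $I_0(bq)=\pi^{-1}\int_0^\pi e^{bx}d\psi$. This gives (3) and the equality in (4). The lower bound follows by keeping only small $\psi$. ∎

The second preparation is essentially the result of [5]. We prove it because we need massive external states and formula (5) below.

**Lemma 2.** *The function $j(q)=\alpha(q^2)$ is finite, convex and non-decreasing. It equals the abscissa of convergence in $j$ of $\sum_i g_i^2m_i^{-2j-2}e^{b_iq}$. Moreover $\alpha(M_J^2)=J$ and $r_J>0$, and $\sum_nR_n(t)m_n^{-2J-2}$ converges for $0\le t<M_J^2$.*

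*Proof.* Fix a large $t_*$. Choose $n_0$ so that the levels $n>n_0$ lie above threshold and have $\nu_n(0)\ge t_*$. Subtract from $A$ the terms $R_n(t)[(m_n^2-s)^{-1}+(m_n^2-u)^{-1}]$ with $n\le n_0$. Let $a_J(t)$ be the coefficient of $\nu^J$ in the remainder, expanded at $\nu=0$.

By assumption 1, $a_J$ is meromorphic for $|t|<t_*$. Its only possible poles are simple poles at the $\tau_k\ge M_J^2$, with coefficient equal to that of $\nu^J$ in $T_k$. On the interval of assumption 3,

$$a_J(t)=\sum_{n>n_0}\frac{2R_n(t)}{\nu_n(t)^{J+1}} .\tag{5}$$

Multiply (5) by $(1-t/t_*)^{-J-1}$. Each term then has non-negative Taylor coefficients, because $R_n$ does, and so does $[(1-t/t_*)(1+xt)]^{-1}$ for $0<x\le1/t_*$. By Tonelli's theorem and the identity theorem, the summed coefficients are those of $(1-t/t_*)^{-J-1}a_J(t)$. That Taylor series converges up to the first singularity. Hence (5) converges and holds for $0\le t<\min(t_*,M_J^2)$.

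Since $t_*$ is arbitrary, the convergence claim follows, and $\alpha(t)\le J$ for $t<M_J^2$. In particular $\alpha<\infty$ everywhere, since $M_J\to\infty$.

Let $J'\ge J$ be the degree of the residue at $M_J^2$. Then $M_{J'}=M_J$, and $a_{J'}$ has a true pole there. The $R_n$ are non-decreasing for $t\ge0$, so the series for $a_{J'}$ diverges at $M_J^2$. Thus $\alpha(M_J^2)\ge J'$.

Let $\tilde j(q)$, for real $q$, be the abscissa of the exponential series in the lemma. It is non-decreasing, and it is convex by Hölder's inequality. Lemma 1 gives $\tilde j(q-\varepsilon)\le\alpha(q^2)\le\tilde j(q)$ for $q\ge0$. So $\tilde j<\infty$ everywhere and $\tilde j(M_2)\ge2$. A convex function with these properties is finite and continuous, and therefore $j=\tilde j$.

Continuity now gives $J'\le\alpha(M_J^2)\le J$. Hence $J'=J$ and $r_J\ne0$. Positivity of (5) gives $r_J>0$. ∎

We can now state duality in its local form.

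**Theorem 1.** *For every even $J\ge2$ and every $\delta>0$,*

$$\lim_{B\to\infty}\ \sum_{B\le b_i<B+\delta}\frac{2g_i^2}{m_i^{2J+2}}\,I_0(M_Jb_i)=\frac{r_J\,\delta}{2M_J}.\tag{6}$$

Since $bK_0(Mb)I_0(Mb)\to1/2M$, this says that the weights $2g_i^2m_i^{-2J-2}$ follow the Yukawa profile $r_J\,bK_0(M_Jb)\,db$ of the exchanged glueball.

*Proof.* Write $M=M_J$ and define two positive measures on $b>0$,

$$\sigma=\sum_i2g_i^2m_i^{-2J-2}\,\delta_{b_i},\qquad d\sigma_0=r_J\,bK_0(Mb)\,db .$$

By Lemma 2 and (4), both integrate $e^{bq}$ for every $q<M$. For $|\mathrm{Re}\,q|<M$ we have $\int I_0(bq)\,d\sigma_0=r_J/(M^2-q^2)$.

Choose $\eta>0$ so that $j(M+2\eta)<J+1$ and no $\tau_k$ lies in $(M^2,(M+\eta)^2]$. We claim that

$$H(q)=\int I_0(bq)\,d(\sigma-\sigma_0)$$

extends holomorphically to the strip $|\mathrm{Re}\,q|<M+\eta$.

Intersect the strip with a large disc, and take $t_*$ and $n_0$ large accordingly. In this region $a_J(q^2)-r_J/(M^2-q^2)$ is holomorphic. By (3) and $\nu_n=m_n^2+O(1)$, the contribution of a resonance to (5) differs from its contribution to $\int I_0(bq)\,d\sigma$ by at most

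$$Cg_i^2\,m_i^{-2J-4}\,e^{b_i(M+2\eta)} .$$

These bounds are summable by Lemma 2, so the sum of the differences is holomorphic in the region. The finitely many resonances with $n\le n_0$ contribute an entire function. Since (5) holds on the segment $-M<q<M$, the claim follows.

Next use $\int_0^{\pi/2}I_0(z\sin\psi)\sin\psi\,d\psi=\sinh z/z$. It gives

$$\int\cosh(bq)\,d(\sigma-\sigma_0)=\frac d{dq}\Big[q\int_0^{\pi/2}H(q\sin\psi)\sin\psi\,d\psi\Big],$$

and the right side is holomorphic in the same strip. The $e^{-bq}$ part of the left side is holomorphic for $\mathrm{Re}\,q>-M$. Therefore $G(q)=\int e^{bq}\,d(\sigma-\sigma_0)$ continues holomorphically across the whole line $\mathrm{Re}\,q=M$.

The last step is a Wiener–Ikehara argument [10], of the kind used in the modular bootstrap [11]. Let $f\ge0$ be continuous and $O(x^{-2})$, with compactly supported Fourier transform $\hat f$. For $\varepsilon>0$,

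$$\int f(b-B)\,e^{(M-\varepsilon)b}\,d(\sigma-\sigma_0)=\frac1{2\pi}\int\hat f(y)\,e^{-iBy}\,G(M-\varepsilon+iy)\,dy .$$

Let $\varepsilon\downarrow0$, using monotone convergence for each measure. The $\sigma_0$ term stays finite because $bK_0(Mb)e^{Mb}\sim\sqrt{\pi b/2M}$. The right side then tends to zero as $B\to\infty$, by the Riemann–Lebesgue lemma. Hence

$$B^{-1/2}\int f(b-B)\,e^{Mb}\,d\sigma\ \longrightarrow\ r_J\sqrt{\frac{\pi}{2M}}\int f\,dx .\tag{7}$$

The Beurling–Selberg functions [12] satisfy $f_-\le\mathbf 1_{[0,\delta)}\le f_+$. They are $O(x^{-2})$, have compactly supported Fourier transforms, and can be chosen with $\int(f_+-f_-)$ arbitrarily small. Applying (7) to $f_+$ and to $f_+-f_-$ shows that (7) also holds for $\mathbf 1_{[0,\delta)}$. With $I_0(Mb)\sim e^{Mb}/\sqrt{2\pi Mb}$, this is (6). ∎

To pass from impact parameter to energy, we must locate the masses of these resonances. Let $\alpha'_\pm$ be the right and left derivatives of $\alpha$ at $M_J^2$. The corresponding derivatives of $j(q)$ are $\kappa_J^\pm=2M_J\alpha'_\pm$. For $\varepsilon>0$, define the *sector* of spin $J$ by

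$$(\kappa_J^--\varepsilon)\log m_i^2<b_i<(\kappa_J^++\varepsilon)\log m_i^2 .\tag{8}$$

**Lemma 3.** *The sum of $g_i^2m_i^{-2J-2}e^{b_iM_J}$ over the resonances outside the sector is finite.*

*Proof.* Put $\kappa=\kappa_J^--\varepsilon$. For small $\eta>0$ we have $j(M_J-\eta)<J-\kappa\eta$. If $b\le\kappa\log m^2$, then

$$m^{-2J-2}e^{bM_J}\le m^{-2(J-\kappa\eta)-2}\,e^{b(M_J-\eta)} .$$

Multiplied by $g^2$, the right side is summable by Lemma 2.

Now put $\kappa=\kappa_J^++\varepsilon$. For small $\eta>0$ we have $j(M_J+\eta)<J+\kappa\eta$. If $b\ge\kappa\log m^2$, the same inequality holds with $\eta$ replaced by $-\eta$, and its right side is again summable. ∎

**Theorem 2 (average duality).** *For every even $J\ge2$,*

$$r_J\,\alpha'_-\le\liminf_{S\to\infty}\frac{F_J(S)}{\log S}\le\limsup_{S\to\infty}\frac{F_J(S)}{\log S}\le r_J\,\alpha'_+ .\tag{9}$$

*In particular, (1) holds whenever $\alpha$ is differentiable at $M_J^2$. In all cases,*

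$$\frac1{M_J(M_J-M_{J-2})}\le\alpha'_-\le\alpha'_+\le\frac1{M_J(M_{J+2}-M_J)},\tag{10}$$

*where for $J=2$ the left member is replaced by $(2-\alpha(0))/2M_2^2$.*

*Proof.* By Lemmas 1 and 3, the resonances outside the sector contribute $O(1)$ to $F_J$. Their total contribution to the sums (6) is also finite. Inside the sector $b=O(\log m)$, so (4) lets us replace $P_L$ by $I_0(M_Jb)$ with a relative error that tends to zero.

Let $W(B)$ be the sum of $2g_i^2m_i^{-2J-2}I_0(M_Jb_i)$ over the sector resonances with $b_i<B$. Adding unit windows in (6) gives $W(B)\sim r_JB/2M_J$.

A sector resonance with $m^2\le S$ has $b<(\kappa_J^++\varepsilon)\log S$. Conversely, one with $b<(\kappa_J^--\varepsilon)\log S$ has $m^2<S$. Therefore

$$(1-o(1))\,W\big((\kappa_J^--\varepsilon)\log S\big)-O(1)\le F_J(S)\le(1+o(1))\,W\big((\kappa_J^++\varepsilon)\log S\big)+O(1).$$

Letting $\varepsilon\to0$ gives (9). The bounds (10) compare the slopes of the convex function $j(q)$ with its adjacent chords. ∎

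So the sum rule is fixed, within explicit limits, by one residue and three masses. Corners can occur when two trajectories cross [5], which is why (9) has two sides.

Lemma 3 shows that only the resonances in the sector (8) build the spin-$J$ pole. These are the states dual to that glueball, and we can count them.

**Theorem 3 (multi-to-one law).**

*(a) Let $J\ge4$, or let $J=2$ and $\alpha(0)<2$. Take $0<\varepsilon<\kappa_J^-$. The number $N_J(S)$ of resonances in the sector with $m^2\le S$ satisfies $N_J(S)/\log S\to\infty$.*

*(b) Let $h=h'$ and $A(s,t)=A(t,s)$. Then $\kappa_J^-\to\infty$, so infinitely many sectors can be chosen disjoint. The resonances cannot be divided into finitely many families on each of which $L/m$ is monotone in $m$.*

*Proof.* (a) By (10), $\kappa_J^->0$. By Theorem 1 and Lemma 3, every window $[B,B+\delta)$ with large $B$ contains a sector resonance. Those with $b<(\kappa_J^--\varepsilon)\log S$ have $m^2<S$. Hence $\liminf N_J(S)/\log S\ge(\kappa_J^--\varepsilon)/\delta$, and $\delta$ is arbitrary.

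(b) By crossing, a resonance of spin $L\ge2$ has $m\ge M_L$, so $L\le j(m)$. If the slope of $j$ were bounded, the $b_i$ would be bounded, contradicting Theorem 1. Thus $\kappa_J^-\to\infty$.

Suppose that $D$ families suffice. Choose spins $J_1<\dots<J_{D+1}$ and $\varepsilon>0$ so that the slope intervals in (8) are positive and have disjoint closures. For large $B$, pick a resonance in the sector of $J_a$ with $b\in[B+a,B+a+\frac12)$, for each $a$.

As $a$ increases, (8) shows that the mass strictly decreases. Meanwhile $2L/m=b+o(1)$ strictly increases. So no two of these resonances belong to a family on which $L/m$ is non-decreasing. A family on which $L/m$ is non-increasing has bounded $L/m$, and contains none of them for large $B$. At least $D+1$ families are needed, a contradiction. ∎

Part (b) is a variant of the results of [8,9]. It applies to all trajectories on which spin is eventually convex or concave in mass, whatever their growth. Part (a) is the quantitative form of Peng's multi-to-one correspondence.

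Could more be true? In string amplitudes the number of dual states grows as a power of $S$, and the unweighted sum rule also holds. Neither property follows from our assumptions.

**Theorem 4 (optimality).** *Let $J\ge2$ be even, let $0<\theta_-\le\theta_+$, and let $\omega(S)\to\infty$ arbitrarily slowly. There is an amplitude obeying assumptions 1–4, with $\alpha(t)=J+\max_\pm\theta_\pm(t-M_J^2)$ near $M_J^2$, such that:*

*(a) the lower and upper limits of $F_J(S)/\log S$ are $r_J\theta_-$ and $r_J\theta_+$;*

*(b) $S^{-J-1}\sum_{m_n^2\le S}R_n(M_J^2)$ is unbounded, even when $\theta_-=\theta_+$;*

*(c) the total number of resonances with $m^2\le S$ is at most $\omega(S)\log S$ for large $S$.*

*Proof.* We first choose the crossed-channel poles. Take $0<\tau_1<\tau_2<\dots$ whose differences $d_j=\tau_{j+1}-\tau_j$ decrease strictly to a limit $d>0$, with

$$d_J<1/\theta_+\le1/\theta_-<d_{J-1}.$$

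For $l\ge2$, $l\ne J$, fix $\lambda_l\in(d_l,d_{l-1})$. The number $\lambda_J$ will be one of $1/\theta_\pm$. Strict concavity of the sequence $\tau_j$ gives

$$\gamma_{jl}\equiv\tau_l-\tau_j+(j-l)\lambda_l>0\qquad(j\ne l).$$

Also $\gamma_{Jl}\ge c>0$ for all $l\ne J$, because $\gamma_{Jl}\ge d_J-\lambda_{J+1}$ when $l>J$.

Next we choose the direct-channel masses. Let $N(X)\le\sqrt X$ be non-decreasing and unbounded, and so slowly growing that $16N(d^{-1}\log S)^3\le d\,\omega(S)$ for large $S$. Starting from a large $X_0$, put

$$N_k=N(X_k),\qquad X_{k+1}=X_k(1+1/N_k),\qquad I_k=[X_k,X_{k+1}).$$

Then $|I_k|\ge\sqrt{X_k}$ and $X_{k+1}/X_k\to1$. In block $k$ we take $\lambda_J=1/\theta_+$ if $i!\le X_k<(i+1)!$ with $i$ even, and $\lambda_J=1/\theta_-$ otherwise. Block $k$ receives the masses

$$m_{kl}^2=e^{\lambda_lX_k},\qquad 2\le l\le n_k,$$

where the integers $n_k\in[J,N_k]$ increase to infinity as specified next. For large $X_0$, all these masses lie above threshold.

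For $\beta\in I_k$ we seek weights $w_l(\beta)>0$ with

$$\sum_{l=2}^{n_k}w_l(\beta)\,m_{kl}^{-2j-2}=e^{-\beta\tau_j},\qquad2\le j\le n_k .\tag{11}$$

Put $w_l=u_l\,m_{kl}^{2l+2}e^{-\beta\tau_l}$. The system becomes

$$\sum_lu_l\exp\big[-X_k\gamma_{jl}-(\beta-X_k)(\tau_l-\tau_j)\big]=1 .$$

Its diagonal entries equal $1$. For a system of fixed size, the other entries are at most $e^{-X_k\gamma_{jl}/2}$ for large $k$, since $\beta-X_k\le X_k/N_k$. Take $X_0$ large, and let $n_k$ grow so slowly that this bound always holds and the off-diagonal row sums are at most $\frac13$ and tend to zero. Then $\frac12\le u_l\le\frac32$, and $u_l\to1$ uniformly.

We now build the residues. Set

$$E_{kl}(t)=\int_{I_k}w_l(\beta)\,e^{\beta t}\,d\beta .$$

At the mass $m_{kl}$ we have $e^{\beta t}=e^{2\beta p^2(z-1)}$ with $z=1+t/2p^2$, and this has positive Legendre coefficients. So $E_{kl}$ is an infinite positive sum of partial waves.

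To make the sum finite we use Richter's theorem [13]: the integrals of $D$ integrable functions against a positive measure are reproduced by a positive measure with at most $D$ atoms. Apply it to the measure on spins, with $K_k=\lceil5n_kX_k\rceil$. We obtain a positive sum $R_{kl}$ of at most $K_k+2$ Legendre polynomials. It has the same Taylor coefficients as $E_{kl}$ up to order $K_k$, and the same value at $t=n_k$.

Both functions have non-negative Taylor coefficients. Hence $|R_{kl}-E_{kl}|\le2^{-K_k}E_{kl}(n_k)$ for $|t|\le n_k/2$. By (11), $m_{kl}^{-2j-2}E_{kl}(n_k)\le e^{2n_kX_k}$. Since $2^{-5}e^2<e^{-1}$,

$$m_{kl}^{-2j-2}\,|R_{kl}(t)-E_{kl}(t)|\le e^{-n_kX_k}\qquad(2\le j\le n_k,\ |t|\le n_k/2).\tag{12}$$

These errors are summable over $k$ and $l$. By (11) and (12), for each integer $j\ge2$ the series

$$\phi_j(t)=\sum_{k,l}R_{kl}(t)\,m_{kl}^{-2j-2}$$

converges absolutely and locally uniformly for $\mathrm{Re}\,t<\tau_j$. It differs from $\int_{X_0}^\infty e^{\beta(t-\tau_j)}d\beta$, and hence from $1/(\tau_j-t)$, by an entire function.

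Define

$$\Phi(s,t)=\sum_{k,l}\frac{R_{kl}(t)\,s^2}{m_{kl}^4(m_{kl}^2-s)}=\sum_{j=2}^{i-1}\phi_j(t)\,s^j+\sum_{k,l}\frac{R_{kl}(t)\,s^i}{m_{kl}^{2i}(m_{kl}^2-s)} .$$

The last form continues $\Phi$ to $\mathrm{Re}\,t<\tau_i$, for every $i$. So $\Phi$ is meromorphic, with poles $R_{kl}(t)/(m_{kl}^2-s)$ and $s^j/(\tau_j-t)$. Residues at coinciding masses are added. The amplitude

$$A=\Phi(s,t)+\Phi(u,t)$$

obeys assumptions 1–4, with $M_j^2=\tau_j$ and $r_j=2$ for even $j$.

It remains to check the stated properties. For real $(t,j)$ close to $(\tau_J,J)$, the terms of (2) with $l\ne J$ are $O(e^{-cX_k/4})$ and have a finite sum. The term with $l=J$ is

$$\exp\big(X_k[\,t-\tau_J-(j-J)\lambda_J+o(1)]\big).$$

Both values of $\lambda_J$ occur infinitely often, which gives the stated form of $\alpha$.

At $(t,j)=(\tau_J,J)$, the term with $l=J$ equals $|I_k|(1+o(1))$. This tends to infinity, which proves (b) on taking $S=m_{kJ}^2$. It also gives

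$$F_J(S)=(2+o(1))\sum_{k:\ \lambda_JX_k\le\log S}|I_k|+O(1).$$

Take $\log S=\sqrt i\;i!$ with $i$ large. The blocks with $X_k<i!$ have total length $o(\log S)$, and those with $X_k\ge(i+1)!$ do not contribute. The remaining blocks share one value of $\lambda_J$. So $F_J(S)/\log S$ tends to $2\theta_+$ along even $i$ and to $2\theta_-$ along odd $i$. Together with (9), this proves (a).

Block $k$ contains at most $n_k(K_k+2)\le8N_k^3|I_k|$ resonances. It contributes below $S$ only if $X_k\le d^{-1}\log S$, and such blocks have total length at most $2d^{-1}\log S$. The choice of $N$ now gives (c). ∎

Finally, we comment on the range of these results. Duality has been proved at $t=M_J^2$, and nothing comparable follows from the same assumptions in the forward direction. Indeed, we may add

$$\sum_i g_i^2\,\frac{s^2}{m_i^4(m_i^2-s)}+(s\to u)+(s\to t)$$

for any discrete sequence of scalars with $\sum_i g_i^2m_i^{-6}<\infty$. This preserves assumptions 1–4, full crossing symmetry, and all $M_J$ and $r_J$. Yet it can make the forward resonance sum highly irregular.

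The amplitudes of Theorem 4 are not symmetric under $s\leftrightarrow t$, and we have not shown that they are polynomially bounded at fixed $s$. Their optimality is therefore relative to assumptions 1–4. It remains open whether full crossing for identical glueballs forces a larger multiplicity, or forces the limit in (9) to exist at a corner. The constituent-gluon picture proposed in [1] is neither used nor tested here.
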